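# Unrestricted Hartree-Fock ground states of the bilayer Wigner crystal: a three-sublattice phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the Hartree-Fock energy of electrons in a double quantum well over all Slater determinants, in the limit of small filling factor and with no assumption about the unit cell. For small layer separation $d$ we prove that the one-component triangular crystal is the ground state exactly when the interlayer hopping satisfies $t\ge t_c(d)$, where $t_c$ is an explicit lattice sum. In a finite interval below $t_c$ the ground state is a crystal with three electrons per cell, which is absent from the established phase diagram. Its energy is lower than that of all five established phases for $t_c/4\le t<t_c$. For arbitrary $d$ we locate the boundary of the one-component phase to within a constant factor. For large $d$ and no hopping, we prove that two staggered triangular lattices minimize the energy among all configurations with equally populated layers.

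## I. Introduction

A strong perpendicular magnetic field freezes the kinetic energy of two-dimensional electrons and allows each to be localized within a magnetic length $\ell$. When the filling factor $\nu=2\pi n\ell^2$ is small, Coulomb repulsion arranges them in a Wigner crystal. In a double quantum well each electron also carries a layer index, or pseudospin. Hopping favors an equal superposition of the layers, while the layer separation makes it cheaper for neighbors to occupy opposite layers.

Zheng and Fertig [1] compared three Hartree-Fock (HF) states. With increasing $d$ they found a one-component triangular (OCT), a two-component square, and a two-component triangular (TCT) crystal. Narasimhan and Ho [2] varied over all crystals with two electrons per cell and added a centered rectangular and a rhombic phase. To our knowledge theirs remains the most complete phase diagram that includes hopping. Later studies of classical [3,4] and composite-fermion [5] bilayer crystals omit it. All these works compare prescribed families of structures.

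Here we remove that restriction. Let $\Lambda$ be the triangular lattice with the total density $n$. We take its spacing $a$ as the unit of length and $e^2/\epsilon a$ as the unit of energy. With $K$ a corner of its Brillouin zone, define

$$
V_\pm(r)=\frac12\Big(\frac1r\pm\frac1{\sqrt{r^2+d^2}}\Big),\qquad
J(q)=\sum_{R\in\Lambda\setminus0}V_-(|R|)\,e^{iq\cdot R},\qquad t_c=-J(K).\tag{1}
$$

We prove the following in the limit $\nu\to0$ at fixed $d$ and $t$. The positive constants $d_0,s_0,C_0,d_1$ are absolute, but we do not evaluate them.

1. For $d\le d_0$, the HF ground state is the OCT crystal if $t\ge t_c$. If $(1-s_0)t_c\le t<t_c$, it is the undistorted lattice $\Lambda$ with layer polarizations $(m_*,-m_*,0)$ on its three sublattices, where $m_*^2=1-t^2/t_c^2$.
2. For $d\le d_0$ and $t_c/4\le t<t_c$, this crystal has lower energy than every crystal with two electrons per cell.
3. For every $d$, the OCT crystal is the HF ground state if $t\ge C_0t_c$, and is not if $t<t_c$.
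4. For $d\ge d_1$, $t=0$ and equally populated layers, the TCT crystal is the ground state without the HF approximation.

The lower bounds use the universal optimality of the triangular lattice, conjectured by Cohn and Kumar [6] and proved with computer assistance in a recent preprint [7]. Its connection with Coulomb energies is due to Petrache and Serfaty [8]. We also need the energy to control defects and strain. Muratov and Simon [9] have announced estimates of this kind for a single layer. We derive our own from steep Gaussians, which Ref. [10] uses to prove uniqueness, and from local lattice coordinates in the spirit of Theil [11]. Three-sublattice order itself is familiar from transverse-field Ising models on a fixed lattice [12,13] and from buckling ion crystals [14]. What is new is its place in the bilayer phase diagram and the proof that it is a global minimum.

Section II sets up the HF problem and derives the general estimates. Section III proves statements 1–3, and Sec. IV proves statement 4. Section V is a summary.

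## II. Hartree-Fock approximation

### A. Hamiltonian and trial crystals

Write $\Lambda=\mathbb Z+\omega\mathbb Z$ with $\omega=e^{i\pi/3}$, so that $n=2/\sqrt3$. We place $N$ spin-polarized electrons on a torus $\mathbb R^2/\Gamma$ of area $N/n$ and shortest period $L$. The layers have zero thickness and equal neutralizing backgrounds, and there is no in-plane field. The electron positions form a $\Gamma$-periodic set $X$. For periodic weights $m_x\in[-1,1]$, let

$$
[U;m]=\frac1N\sum_{x\in X/\Gamma}\ \sum_{y\in X\setminus x}U(|x-y|)\,m_xm_y,\qquad [U]=[U;1],\qquad U_\Lambda=\sum_{R\ne0}U(|R|).
$$

With $g_\alpha=e^{-\alpha r^2}$ and $w_\pm=(1\pm e^{-\alpha d^2})/(2\sqrt{\pi\alpha})$, we have $V_\pm=\int_0^\infty w_\pm g_\alpha\,d\alpha$. The Hamiltonian of Ref. [1] is the lowest-Landau-level projection of

$$
\frac HN=\frac12\int_0^\infty w_+\Big([g_\alpha]-\frac{\pi n}{\alpha}\Big)d\alpha+\frac12[V_-;\sigma^z]-\frac tN\sum_i\sigma_i^x.\tag{2}
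$$

Let $e_\triangle$ be the value of the first term for $X=\Lambda$. Let $\mathcal E(X,m)$ be Eq. (2) with $\sigma^z$ replaced by $m$ and $\sigma^x$ by $\sqrt{1-m^2}$. For two electrons per cell, $\mathcal E$ is the $\nu=0$ energy of Ref. [2].

Any fixed periodic $(X,m)$ defines, on commensurate tori, a determinant of Gaussian orbitals [15] with

$$
\langle H\rangle/N=\mathcal E(X,m)+O(\nu+1/L).\tag{3}
$$

Indeed, the overlaps are $O(e^{-R^2/4\ell^2})$, so orthonormalization and exchange give exponentially small corrections. In the direct energy, write each orbital density as a point charge plus a neutral cloud. The cloud has no dipole moment and a second moment $O(\ell^2)$, and the potential of the other point charges is smooth near its center. Two clouds interact with a summable energy $O(\ell^2R^{-3})$. An electron's own periodic images account for the $O(1/L)$ term.

The pattern $(m,-m,0)$ on $\Lambda$ contains only the wave vectors $\pm K$. Its energy is therefore $e_\triangle-\frac13t_cm^2-\frac13t(1+2\sqrt{1-m^2})$, with minimum

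$$
e_0=e_\triangle-t-\frac{(t_c-t)_+^2}{3t_c}\qquad\text{at}\qquad m_*^2=(1-t^2/t_c^2)_+ ,\tag{4}
$$

where $(\cdot)_+$ is the positive part. For $t\ge t_c$ this state is the OCT crystal.

We quote two theorems, each valid for every $\alpha>0$.

* **Universal optimality [7].** Every periodic $X$ of density $n$ satisfies $[g_\alpha]\ge(g_\alpha)_\Lambda$.
* **Baernstein's theorem [16].** The function $\theta_\alpha(q)=\sum_{R\in\Lambda}e^{-\alpha|R|^2+iq\cdot R}$, which is a heat kernel of the hexagonal torus, is smallest at $q=\pm K$.

Below, $c$ and $C$ denote positive constants independent of the state and of $N,\Gamma,d,t,\nu$.

Let $\gamma(q)=\sum_{R=0,1,\omega}e^{iq\cdot R}$. Its modulus is comparable to the distance from $q$ to the nearest zone corner. The first shell contributes $e^{-\alpha}|\gamma|^2$ to $\theta_\alpha(q)-\theta_\alpha(K)$. The other shells are stationary at $\pm K$ by symmetry, so they contribute $O(e^{-3\alpha}|\gamma|^2)$ for large $\alpha$. Using this for large $\alpha$ and Baernstein's theorem for the remaining $\alpha$, we obtain

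$$
J(q)+t_c\ge c\,\bar d^{\,2}|\gamma(q)|^2,\qquad \bar d=\min(d,1).\tag{5}
$$

Averaging over $q$ gives $t_c\ge c\bar d^{\,2}$.

### B. Defects and local coordinates

We first need a counting bound that allows for clusters. Let $p=[1_{r<1/2}]$, and let $k_x$ count the points closer than $1/2$ to $x$, including $x$. Cutting a disc of radius $\lambda\ge1$ into small squares shows that $\sum_y1/k_y\le C\lambda^2$ over the disc. If a periodic subset contains a fraction $\beta$ of the points, then

$$
\frac1N\,\#\{(x,y)\bmod\Gamma:\ x\text{ in the subset},\ |x-y|\le\lambda\}\le C\lambda^2(\beta+p).\tag{6}
$$

For pairs with $k_y=1$ this is immediate. For the others, sum the inequality $1\le k_x/k_y+k_y/k_x$. The proof also applies when $x$ and $y$ belong to different configurations, with $p$ the sum of their two values.

Call two points *neighbors* if their distance is below $r_*=2/\sqrt3$. Fix a small $\kappa<1/100$. A point is *crowded* if, among itself and its neighbors, some pair is closer than $1-\kappa$. It is *regular* if it is not crowded and has exactly six neighbors, all within $1+\kappa$. These neighbors then form a nearly regular hexagon.

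Let $\Omega(r)$ be the overlap area of two discs of radius $1/\sqrt3$ at distance $r$. It vanishes for $r\ge r_*$. For smaller $r$, $\Omega'=-\sqrt{4/3-r^2}$, and $6\Omega(1)=2\pi/3-\sqrt3$. Center such a disc on each electron, and let $k$ be the number of discs covering a location. The spatial means of $k$ and $k(k-1)$ are $n\pi/3$ and $n[\Omega]$, so

$$
[\Omega]-6\Omega(1)=n^{-1}\,\overline{(k-1)(k-2)}\ge0 .
$$

We measure disorder by

$$
D=(\text{fraction of irregular points})+[(r-1)^21_{r<r_*}]+\big([\Omega]-6\Omega(1)\big).\tag{7}
$$

It vanishes only for congruent copies of $\Lambda$. Both $p$ and the uncovered area fraction are $O(D)$.

A configuration with defects has no global lattice labeling, so we use local ones. Give each point six *frames*, cyclically permuted by a map $\Theta$. At a regular point they are its outgoing bonds in counterclockwise order, and elsewhere they are just labels. For regular neighbors $x,y$, let $T$ send the bond $x\to y$ to the bond that continues it from $y$. This map is injective, so it extends to a $\Gamma$-periodic permutation of all frames. For $R=j+k\omega$, put $T^R=T^j(\Theta^{-1}T\Theta)^k$. These permutations preserve the average $\mathbb E$ over the $6N$ frames.

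Given a frame $f$, let $\mu(R)$ be the weight $m$ at the base point of $T^Rf$. Let $\xi(R)$ be the position of that point, in coordinates with origin at the base of $f$ and real axis along $f$. Let $\eta$ be the length of the bond $f$ minus one, with $\eta=0$ at irregular points. For the lattice bond $b=(R,R+\omega^k)$, put $\eta_b(f)=\eta(\Theta^kT^Rf)$. Expanding $\Omega$ about $r=1$ and using Eq. (6) gives $[\Omega]-6\Omega(1)=6\Omega'(1)\,\mathbb E\eta+O(D)$. Hence

$$
\mathbb E\eta_b=O(D),\qquad \mathbb E\eta_b^2\le D.\tag{8}
$$

A frame is *$\lambda$-good* if two conditions hold. All points within $20\lambda$ of its base must be regular. The sum $\varepsilon^2$ of $(r-1)^2$ over the bonds between them must be less than a small constant times $\lambda^{-4}$. We write $O_\lambda$ for bounds whose constants grow at most as a fixed power of $\lambda$. By Eq. (6) and Chebyshev's inequality, all but a fraction $O_\lambda(D)$ of the frames are good. The average of $\varepsilon^2$, with the other frames counted as zero, is $O_\lambda(D)$.

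In a good frame we can lay down nearly equilateral triangles one after another. Each $\xi(R)$ with $|R|\le10\lambda$ is reached by a chain of $O(\lambda)$ triangles and depends smoothly on their sides. Thus

$$
\xi(R)=R+\sum_ba_{R,b}\,\eta_b+O_\lambda(\varepsilon^2),\qquad|\xi(R)-R|\le C\lambda^2\varepsilon\le\tfrac1{100},\tag{9}
$$

with fixed coefficients $a_{R,b}=O_\lambda(1)$. These points exhaust $X$ within radius $9\lambda$, because an extra point would be a seventh neighbor of one of them. In this region $T^R$ and $\Theta$ act as lattice translations and rotations.

This gives an *invariance rule*. Take a bounded expression in the $\mu$'s and $\eta$'s within distance $\lambda$ of the origin. Its average changes by only $O_\lambda(D)$ under a lattice rotation or a lattice translation of length $O(\lambda)$.

### C. Pair sums

Let $S$, $Y$ and $P$ be the sum, the sum of squares and the product of $\mu(0),\mu(1),\mu(\omega)$. Define

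$$
Q=\mathbb E\big[S^2+P^2+(Y-2m_*^2)^2\big],\qquad F(R)=\mathbb E\,\mu(0)\mu(R).
$$

If $D=Q=0$, every triangle carries the values $m_*,-m_*,0$, which forces the crystal of Eq. (4).

Let $\|U\|$ be the supremum of $(1+r)^{p_0}(|U|+|U'|+|U''|)$, where $p_0$ is a large fixed number. The derivatives are counted only within $1/10$ of a nonzero lattice distance. We claim that

$$
[U]=U_\Lambda+O(\|U\|D),\tag{10}
$$

$$
[U;m]=\sum_{R\ne0}U(|R|)F(R)+O\big(\|U\|(D+\sqrt{DQ})\big).\tag{11}
$$

To prove this, split $U$ smoothly into pieces of range $\lambda=2^j$ and size $O(\|U\|\lambda^{-p_0})$. It suffices to treat one piece with $O_\lambda$ errors, since these errors are summable for large $p_0$. Frames that are not good contribute $O_\lambda(D)$ by Eq. (6). In good frames we expand using Eq. (9), and the remainders again average to $O_\lambda(D)$. The linear terms are multiples of $\mathbb E[\eta_b\mu(0)\mu(R)]$. For $m\equiv1$ they are $O(D)$ by Eq. (8), which proves Eq. (10).

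For general $m$, use invariance to move $b$ to the bond $(0,1)$. For two triangles sharing an edge, the difference of the opposite weights equals the difference of the triangle sums. Each weight can therefore be replaced by the one among $\mu(0),\mu(1),\mu(\omega)$ on the same sublattice. By the Cauchy-Schwarz inequality this costs $O_\lambda(D+\sqrt{DQ})$. For distinct vertices $i,j,k$ of the triangle, $2\mu_i\mu_j=\mu_k^2-\mu_i^2-\mu_j^2+O(|S|)$. Only the three averages $\mathbb E[\eta\,\mu(i)^2]$, $i=0,1,\omega$, remain.

These three agree up to $O(D)$. For $i=0,1$ this follows by a half turn about the midpoint of the bond. For $i=\omega$, note that the six angles around a regular point add to $2\pi$. To first order, this says that the total strain of the six rim bonds equals that of the six spokes. Multiplying this relation by the squared central weight and averaging equates $i=\omega$ with $i=0$. Each average is thus $\frac13\mathbb E[\eta Y]+O(D)$. Writing $Y=2m_*^2+(Y-2m_*^2)$ and using Eq. (8) proves Eq. (11).

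Fourier positivity also survives in the presence of defects. Suppose $B(q)=\sum_RB_Re^{iq\cdot R}$ is smooth and even, vanishes at $\pm K$, and satisfies $B\ge c|\gamma|^2$. Then

$$
\sum_RB_RF(R)\ge-CD,\tag{12}
$$

where $C$ depends only on $c$ and on bounds for finitely many derivatives of $B$. Indeed, near $\pm K$ Taylor's formula writes $B$ as a quadratic form in $q\mp K$ with a smooth positive definite matrix. A matrix square root and a partition of unity give $B=\sum_j|b_j|^2$ with finitely many smooth $b_j$. By invariance, the left side of Eq. (12) equals $\sum_j\mathbb E|\sum_Rb_{j,R}\,\mu(R)|^2+O(D)$.

### D. The energy cost of defects

Let $\tilde g_\alpha(r)=g_\alpha(\max(r,\frac12))$. We show that there is an $\alpha_0$ such that

$$
[\tilde g_\alpha]-(g_\alpha)_\Lambda\ge c\,e^{-\alpha}D\qquad(\alpha\ge\alpha_0).\tag{13}
$$

Put $\varphi=e^\alpha\tilde g_\alpha$ and $u=(\Omega-\varphi/(2\sqrt3\alpha))\,1_{r<r_*}$. For $\frac12<r<r_*$ and $v=r^2-1$,

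$$
\sqrt3\,u'=\sqrt{1+v}\,e^{-\alpha v}-\sqrt{1-3v}.
$$

For large $\alpha$ the right side is at least $|v|$ when $v<0$, at most $-v$ when $0\le v\le\frac14$, and at most $2e^{-\alpha/4}$ when $v>\frac14$. Also $u(1)\to\Omega(1)>0$, and $u\to-\infty$ uniformly on $r\le1-\kappa$. It follows that $u(r)\le u(1)-c(r-1)^2$ for all $r<r_*$, uniformly for large $\alpha$.

Consider an uncrowded point. For small $\kappa$, the law of cosines shows that any two of its neighbors subtend more than $51.3^\circ$. They subtend more than $52.5^\circ$ if one of them lies within distance $1.1$. So there are at most seven neighbors, and if there are seven, all lie beyond $1.1$. Convexity gives $7\Omega(1.1)<3\Omega(1)$. The sum of $u$ over the neighbors is therefore at most $5u(1)$ unless there are exactly six. With six it is at most $6u(1)-c\sum(r-1)^2$, and if the point is irregular, one of these distances exceeds $1+\kappa$.

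For crowded points, put $p_\kappa=[1_{r<1-\kappa}]$. Two applications of Eq. (6) show that these points and their bonds number at most $Cp_\kappa$ per electron. Their contribution to $[u]$ is at most $(C+\sup_{r<1-\kappa}u)\,p_\kappa$, and this coefficient tends to $-\infty$.

Hence $6u(1)-[u]$ is at least $c$ times the first two terms of Eq. (7), and

$$
[\varphi1_{r<r_*}]-6=2\sqrt3\alpha\big([\Omega]-6\Omega(1)+6u(1)-[u]\big)\ge c\alpha D .
$$

The norm of the tail $\varphi1_{r\ge r_*}$ tends to zero as $\alpha\to\infty$. Applying Eq. (10) to the tail completes the proof of Eq. (13).

Now choose $\alpha_1\ge\alpha_0$. Since $w_+\ge w_-$, replacing $g_\alpha$ by $\tilde g_\alpha$ for $\alpha>\alpha_1$ in both $V_+$ and $V_-$ can only lower the energy. Call the modified $V_-$ by the name $\tilde V$. It is bounded and equals $V_-$ for $r\ge\frac12$. Universal optimality for $\alpha<\alpha_0$ and Eq. (13) for $\alpha\ge\alpha_0$ give

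$$
\frac HN\ge e_\triangle+c_0D+\frac12[\tilde V;\sigma^z]-\frac tN\sum_i\sigma_i^x,\tag{14}
$$

with $c_0>0$ independent of $d$ and $\alpha_1$. The corresponding inequality holds for $\mathcal E(X,m)$.

### E. The exchange energy

An arbitrary determinant need not consist of localized orbitals, so its exchange energy must be controlled. Take $d\le1$ and $\alpha_1=\alpha_0$, so that $0\le\tilde V\le Cd^2(1+r)^{-3}$. Let $\Pi(x,y)$ be the $2\times2$ one-body density matrix, and define

$$
\rho(x)=\operatorname{tr}\Pi(x,x),\qquad m(x)=\frac{\operatorname{tr}\sigma^z\Pi(x,x)}{\rho(x)},\qquad\Xi(x,y)=\operatorname{tr}\Pi(x,y)\Pi(y,x).
$$

Assign the weight $m(x)$ to an electron found at $x$. Then $D$ and $Q$ are functions of the electron positions and have expectation values. Positivity of $\Pi(x,x)$ gives $\operatorname{tr}\sigma^x\Pi(x,x)\le\rho\sqrt{1-m^2}$.

The pair density is $\rho_2=\rho(x)\rho(y)-\Xi$. The pair density weighted by $\sigma^z\sigma^z$ is

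$$
\rho_2^z=\rho(x)\rho(y)m(x)m(y)-\operatorname{tr}\sigma^z\Pi(x,y)\sigma^z\Pi(y,x).
$$

The last trace is at most $\Xi$ in modulus, and $|\rho_2^z|\le\rho_2$. Therefore

$$
|\rho_2^z-m(x)m(y)\rho_2|\le2\min(\rho_2,\Xi).\tag{15}
$$

The integral of $\rho_2$ over distances below $\frac12$ is $N\langle p\rangle\le4N\langle D\rangle$.

For larger distances we bound $\Xi$. Choose a radial Schwartz function $U$ with $U(0)=1$ whose Fourier transform is nonnegative and supported in $1<|k|<2$. This annulus contains no reciprocal vector of $\Lambda$, so $1+U_\Lambda=0$ by Poisson summation. Equation (10) then gives $1+[U]\le CD$. On the other hand, since $\iint\Xi=N$,

$$
\Big\langle\Big|\sum_je^{ik\cdot x_j}\Big|^2\Big\rangle\ge\iint\Xi(x,y)\,\big(1-\cos k\cdot(x-y)\big).
$$

Summing against $\hat U(k)$ over the wave vectors of the torus yields

$$
\iint\Xi(x,y)\,\big(U_\Gamma(0)-U_\Gamma(x-y)\big)\le CN\langle D\rangle,
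$$

where $U_\Gamma$ is the periodization of $U$. The bracket is nonnegative. It exceeds a positive constant at distances above $\frac12$, provided $L$ exceeds a fixed $L_0$.

The integral of Eq. (15) is thus $O(N\langle D\rangle)$. The interaction of an electron with its own images only decreases when $(\sigma^z)^2=1$ is replaced by $m^2$. For every determinant with $L\ge L_0$ we conclude that

$$
\langle[\tilde V;\sigma^z]\rangle\ge\langle[\tilde V;m]\rangle-Cd^2\langle D\rangle.\tag{16}
$$

## III. Results and discussion

### A. Small layer separation

As $d\to0$, $V_-\simeq d^2/4r^3$. Let $\zeta=\sum_{R\ne0}|R|^{-3}\approx11.03$, and let $t_M=-J(M)$, where $M$ is the midpoint of a zone edge. Summing separately over the sublattices of spacing $\sqrt3$ and $2$ gives

$$
J(0)\simeq\frac{\zeta d^2}4,\qquad t_c\simeq\frac{1-3^{-1/2}}{8}\,\zeta d^2\approx0.583\,d^2,\qquad t_M\simeq\frac{\zeta d^2}{24}.\tag{17}
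$$

Put $s=(1-t/t_c)_+$. We shall show that for small $d$ and $s$, every $(X,m)$ satisfies

$$
\frac12[\tilde V;m]-t\,\mathbb E\sqrt{1-\mu(0)^2}\ \ge\ -t-\frac{t_cs^2}3+cd^2Q-Cd^2D.\tag{18}
$$

**The long-range tail.** The transform $\hat V_-(q)=\pi(1-e^{-qd})/q$ decreases with $q$. Let $0\le\chi\le1$ be a smooth radial cutoff, equal to one near zero and supported in $q<q_0<1$. Define $h$ by

$$
\hat h(q)=\chi(q)\big(\hat V_-(q)-\hat V_-(q_0)\big),\qquad0\le\hat h\le\pi d^2q_0/2 .
$$

Positivity of $\hat h$ gives $[h;m]\ge-h(0)F(0)$. The function $\hat V_--\hat h-\pi d$ is smooth, and its derivatives of order $j$ are $O(d^2(1+q)^{1-j})$. Away from the origin, $V_--h$ and its derivatives therefore decay faster than any power, with a prefactor $d^2$. In particular $\|\tilde V-h\|\le Cd^2$. Equation (11) gives

$$
[\tilde V;m]\ge t_c\Big(\sum_RA_RF(R)-F(0)\Big)-Cd^2(D+\sqrt{DQ}),\tag{19}
$$

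where the $A_R$ are the Fourier coefficients of

$$
A(q)=\frac1{t_c}\Big(J(q)+t_c-n\sum_G\hat h(q+G)\Big)
$$

and $G$ runs over the reciprocal lattice. The derivatives of $A$ are bounded uniformly in $d$.

**The quadratic terms.** As $d\to0$, $(J+t_c)/t_c$ converges uniformly to a continuous function. By Eq. (17), its value at $q=0$ is $4+\sqrt3$. We can therefore fix $q_0$ so that $A\ge4$ for $|q|\le q_0$ and all small $d$. In the rest of the zone, $A\ge c|\gamma|^2$ by Eq. (5), and $|\gamma|/3$ is bounded away from one. Consequently, for a large fixed integer $k$ and some $c_1>0$,

$$
A\ge\tfrac13|\gamma|^2\,|\gamma/3|^{2k}+3c_1|\gamma|^2 .
$$

Let $\bar S$ be the average of the translates of $S$, weighted by the Fourier coefficients of $(\gamma/3)^k$. These weights are nonnegative and add to one. Applying Eq. (12) to $B=A-\frac13|\gamma|^2|\gamma/3|^{2k}-2c_1|\gamma|^2$ gives

$$
\sum_RA_RF(R)\ge\tfrac13\mathbb E\bar S^2+2c_1\mathbb ES^2-CD.\tag{20}
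$$

**The hopping terms.** At each vertex of the triangle put $z=1-\sqrt{1-\mu^2}$, so that $\mu^2=2z-z^2$. Then

$$
-\tfrac12t_c\mu^2-t\sqrt{1-\mu^2}\ge-t+\tfrac12t_c(z^2-2sz).
$$

With $Z=\sum z$ and $W=\sum z^2-Z^2/2$, the sums running over the three vertices, we have the identity

$$
\mathbb E(z^2-2sz)=-\tfrac23s^2+\tfrac13\mathbb E\big[W+\tfrac12(Z-2s)^2\big].\tag{21}
$$

Near zero, $W$ is a symmetric analytic function of the three weights, hence an analytic function of $S,Y,P$. It is even under $(S,P)\to(-S,-P)$, and it vanishes when $S=P=0$. Its expansion is

$$
W=\tfrac14\sum\mu^4-\tfrac18Y^2+\tfrac18\sum\mu^6-\tfrac1{16}Y\sum\mu^4+\dots
$$

Newton's identities give $\sum\mu^4=\frac12Y^2+4SP+S^2Y-\frac12S^4$. At $S=0$ they give $\sum\mu^6=\frac14Y^3+3P^2$. It follows that

$$
W=SP+\tfrac38P^2+o(1)(S^2+P^2)\qquad(Y\to0).\tag{22}
$$

To cover large weights as well, let $\tilde P=P\,\psi(Y/Y_0)$. Here $\psi$ is a smooth cutoff equal to one on $[0,1]$ and zero beyond $2$. For small $Y_0$ and $s\le s_0=Y_0/48$, all triples satisfy

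$$
W+\tfrac12(Z-2s)^2\ge S\tilde P+\tfrac13\tilde P^2-c_1S^2+\tfrac18(Z-2s)^2.\tag{23}
$$

For $Y\le Y_0$ this follows from Eq. (22). For $Y>Y_0$ we have $Z\ge Y/2\ge24s$, so the left side is at least $Z^2/3-2sZ\ge Z^2/4$. On the right, $S\tilde P-c_1S^2\le\tilde P^2/4c_1$ and $\tilde P^2\le Y_0Z^2$, which suffices for small $Y_0$.

**The cross term.** It remains to absorb $S\tilde P$. As a function of the three weights, $\tilde P$ is symmetric and has gradient $O(Y_0)$. Its values on two adjacent triangles thus differ by at most $CY_0$ times the difference of their sums. The invariance rule gives

$$
|\mathbb E\,S\tilde P-\mathbb E\,\bar S\tilde P|\le CY_0\,\mathbb ES^2+CD .
$$

Since $k$ is already fixed, we may choose $Y_0$ with $CY_0\le c_1$. We also have $\bar S^2+\bar S\tilde P+\tilde P^2/3\ge\tilde P^2/12$. Equations (20), (21) and (23) now give

$$
\sum_RA_RF(R)+\mathbb E(z^2-2sz)\ge-\tfrac23s^2+c\,\mathbb E\big[S^2+\tilde P^2+(Z-2s)^2\big]-CD.
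$$

The last average is at least $cQ$. For $Y\le Y_0$ this follows from Eq. (22) and the identities $Y=2Z-Z^2/2-W$ and $2m_*^2=4s-2s^2$. For $Y>Y_0$, $(Z-2s)^2$ is bounded below by a constant. Inserting the result in Eq. (19) and absorbing $\sqrt{DQ}$ into the $D$ and $Q$ terms proves Eq. (18).

**The ground state.** Combine Eqs. (14), (16) and (18), and choose $d_0$ so that the errors $Cd^2D$ total less than $c_0D/2$. This gives our main result. *For $d\le d_0$, $t\ge(1-s_0)t_c$, $L\ge L_0$ and any $\nu$, every Slater determinant satisfies*

$$
\frac{\langle H\rangle}N\ \ge\ e_\triangle-t-\frac{(t_c-t)_+^2}{3t_c}+c\langle D\rangle+cd^2\langle Q\rangle.\tag{24}
$$

The same bound holds for $\mathcal E(X,m)$, with no condition on $L$.

On commensurate tori, Eq. (3) provides a determinant with energy $e_0+O(\nu+1/L)$. Thus $e_0$ is the exact limiting HF energy, and every HF minimizer on these tori has

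$$
\langle D\rangle+d^2\langle Q\rangle=O(\nu+1/L).
$$

As $\nu\to0$ and $L\to\infty$, all but a vanishing fraction of the electrons see the crystal of Eq. (4) out to any fixed distance. This is statement 1. The transition at $t_c$ is continuous and triples the unit cell without distorting the lattice.

### B. Comparison with the known phases

Every crystal of Refs. [1,2] can be described with $N=2$. Suppose that $t<t_c$ and that such a crystal has $\mathcal E\le e_0$. Equations (6) and (14) give $D=O(d^2)$. For small $d$, both points of the cell are then regular and all bonds have length $1+O(d)$.

The crystal is therefore an image of $\Lambda$ under a map that changes distances by a factor $1+O(d)$. Its weights are a constant plus a wave at an $M$ point, so $[V_-;m]\ge-t_MF(0)-Cd^3$. Minimizing site by site gives

$$
\mathcal E\ge e_\triangle-t-\frac{(t_M-t)_+^2}{2t_M}-Cd^3.\tag{25}
$$

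By Eq. (17), $t_c/t_M\to3-\sqrt3\approx1.268$. At this ratio, $(t_c-t)^2/3t_c$ exceeds $(t_M-t)_+^2/2t_M$ whenever $0.232<t/t_c<1$. On $\frac14\le t/t_c\le1-s_0$ the difference is at least $cd^2$, so Eq. (25) contradicts $\mathcal E\le e_0$ after reducing $d_0$. For $1-s_0<t/t_c<1$, Eq. (24) would force $D=Q=0$, which is impossible with two electrons per cell. This proves statement 2.

One consequence holds at every separation. At $\nu=0$, the continuous transition from the OCT to the rectangular phase in Ref. [2] occurs at $t=t_M$. Equation (5) gives $t_M<t_c$ for all $d$, and by Eq. (4) the OCT crystal has already ceased to be the ground state at $t_c$. That continuous transition is therefore always preempted.

### C. Strong hopping at any separation

To complete statement 3, we replace $\tilde V$ by a positive definite potential. Let $\chi(r)$ now be a smooth cutoff equal to one near zero and supported in $r<\frac12$. Let $\beta(r)$ be $e^{-r}$ times the autocorrelation of a smooth radial bump supported in $r<\frac14$. Its transform is the convolution of a multiple of $(1+q^2)^{-3/2}$ with a nonnegative function, so $\hat\beta\ge c(1+q)^{-3}$. Put

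$$
\bar V=\int_0^{\alpha_1}w_-g_\alpha\,d\alpha+(1-\chi)\int_{\alpha_1}^\infty w_-g_\alpha\,d\alpha+c_2\bar d^{\,2}\beta .
$$

As $\alpha_1\to\infty$, the middle term divided by $\bar d^{\,2}$ tends to zero in Schwartz space, uniformly in $d$. Fix $c_2$ small and then $\alpha_1$ large. Then $\bar V$ has a nonnegative transform, $\bar V(0)\le C\bar d^{\,2}$, and $|\bar V-\tilde V|\le\frac14c_01_{r<1/2}$. Since $p\le4D$, Eq. (14) holds with $\bar V$ in place of $\tilde V$ and $c_0/2$ in place of $c_0$.

Let $N_a$ be the mean number of electrons in the antisymmetric layer state, so that the hopping energy is $-tN+2tN_a$. The Hartree part of $\langle[\bar V;\sigma^z]\rangle$ is nonnegative. Its exchange part is a sum of the terms $-\|\Pi\sigma^ze^{ik\cdot x}\Pi\|_2^2/N$, with nonnegative weights adding to $\bar V_\Gamma(0)$.

The unitary $\sigma^ze^{ik\cdot x}$ interchanges symmetric and antisymmetric states. Each squared Hilbert-Schmidt norm is therefore at most $\min(N,4N_a)$. The electrons' own images add $\bar V_\Gamma(0)-\bar V(0)\ge0$. Hence $\langle[\bar V;\sigma^z]\rangle\ge-4\bar V(0)N_a/N$, and

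$$
\frac{\langle H\rangle}N\ge e_\triangle-t+\frac{c_0}2\langle D\rangle+2\big(t-\bar V(0)\big)\frac{N_a}N.\tag{26}
$$

Since $t_c\ge c\bar d^{\,2}$, the last coefficient is positive for $t\ge C_0t_c$. Together with Eqs. (3) and (4), this proves statement 3.

## IV. Crystal structure at large layer separation

For $t=0$, Eq. (2) is a function of the positions and layer indices alone. A lower bound on this function applies to every many-body state. Suppose the layers are equally populated. Rescale lengths so that each layer $X_j$ has $N$ points per cell and density $2/\sqrt3$, and put $D=D(X_1)+D(X_2)$. Up to a constant, the energy divided by $N$ is

$$
[V_-]_{X_1}+[V_-]_{X_2}+\frac n{2N^2}\sum_{k\ne0}\frac{2\pi e^{-|k|d}}{|k|}\Big|\sum_{x\in(X_1\cup X_2)/\Gamma}e^{ik\cdot x}\Big|^2.\tag{27}
$$

For $d\ge1$, universal optimality and Eq. (13) bound the first two terms below by $2(V_-)_\Lambda+cD$.

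Let $G_1=4\pi/\sqrt3$ be the shortest reciprocal length, and put $\delta=e^{-G_1d}$. Multiply the kernel in the last term by a smooth step that rises from zero at $|k|=3G_1/4$ to one at $|k|=G_1$. This cannot raise the energy, and it leaves the TCT energy unchanged. The resulting potential $U$ has all its Schwartz seminorms $O(\delta^{2/3})$. By Eq. (10), the last term of Eq. (27) is at least $U(0)+U_\Lambda+I-C\delta^{2/3}D$, where

$$
I=\frac1N\sum_{y\in X_2/\Gamma}\ \sum_{x\in X_1}U(|y-x|).
$$

A perfect first layer would produce the potential $\Phi(v)=\sum_RU(|v-R|)$. Its first reciprocal shell has size $\delta$ and nondegenerate minima at the triangle centers, one of which is $v_0=(1+\omega)/3$. The other shells are $O(\delta^{\sqrt3})$ and are stationary there. For large $d$, and $v$ in or close to the triangle $(0,1,\omega)$,

$$
\Phi(v)\ge\Phi(v_0)+c\delta|v-v_0|^2.\tag{28}
$$

All but a fraction $O(D)$ of the points $y\in X_2$ are regular and lie within distance one of the base of a 1-good frame of $X_1$. This follows from Eq. (6) and the bound on uncovered area, since a point farther than one from $X_1$ is the center of an uncovered disc of radius $\frac14$. Each such $y$ lies in an elementary triangle of $X_1$. Assign to it the three frames that run counterclockwise around this triangle, and let $v$ be its position in each. Let $\mathbb E'$ average over the $3N$ pairs of a point and a frame, with $v=v_0$ and $\eta_b=0$ for the exceptional points. Put $Q'=\mathbb E'|v-v_0|^2$.

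Now split $U$ into pieces of range $\lambda$ and expand with Eq. (9), as in Sec. II C. The zeroth-order terms add up to $\mathbb E'\Phi(v)$. In the linear terms we may replace $v$ by $v_0$, at a cost $O_\lambda(\sqrt{DQ'})$ times the size of the piece. It remains to estimate $\mathbb E'\eta_b$ for a fixed bond $b$ within distance $O(\lambda)$.

Discard $y$ unless its frames are $C\lambda$-good and all points of $X_2$ within $C\lambda$ are unexceptional, with $|v-v_0|<1/100$. This discards a fraction $O_\lambda(D+Q')$. Centers of oppositely oriented triangles are at distance $1/\sqrt3$ or at least $2/\sqrt3$. Near a retained $y$, neighbors in $X_2$ must therefore occupy triangles of the same orientation. By connectedness, all nearby points of $X_2$ occupy distinct triangles of one orientation.

It follows that different retained pairs select different unoriented bonds $b$ of $X_1$. Otherwise their frames would coincide, or would differ by a half turn, which reverses the orientation of the triangle. There are at most $3N$ bonds between regular points, and all but $O_\lambda(N(D+Q'))$ of them are selected. Equation (8) and the Cauchy-Schwarz inequality give $\mathbb E'\eta_b=O_\lambda(D+\sqrt{DQ'})$.

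Summing over $\lambda$ and using Eq. (28), we find that Eq. (27) exceeds its TCT value by at least

$$
c(D+\delta Q')-C\delta^{2/3}\big(D+\sqrt{DQ'}\big)\ \ge\ (c-C'\delta^{1/6})(D+\delta Q').\tag{29}
$$

For large $d$ the coefficient is positive. The bound then vanishes only for two perfect triangular layers, one lying over the triangle centers of the other. Equation (3) shows that this energy is attained as $\nu\to0$, which proves statement 4. The limit is taken at fixed $d$, since the energy that locks the layers together is exponentially small in $d$.

## V. Conclusion

We have minimized the energy of the strong-field electron bilayer without restricting the crystal structure. At small layer separation, the HF boundary of the one-component phase is exactly the lattice sum (1), or about $0.583\,e^2d^2/\epsilon a^3$. This is 27% above the value obtained with two electrons per cell. The adjacent phase has three electrons per cell: one is displaced toward each layer and the third is shared equally. At large separation without hopping, the staggered triangular crystal is the global minimum for equally populated layers.

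Several questions remain open. We have not determined the ground state at intermediate separations for general hopping. For $t_c/4\le t<(1-s_0)t_c$ we have excluded the five established phases, but not all larger unit cells. At fixed $\nu>0$ our bounds establish local order, not long-range order. Finally, pseudospin fluctuations persist as $\nu\to0$ when $t>0$, so $t_c$ is exact only within HF theory. Quantum Monte Carlo results for the dipolar Ising model on a fixed triangular lattice [13] suggest that three-sublattice order survives these fluctuations.
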